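\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Am}{\operatorname{Am}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

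\title{Extremal Amitsur groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan and Sharma proved that the exponent of the Amitsur group of a smooth
projective $n$-fold $X$ divides
$\chi(\OO_X)\operatorname{lcm}\{1,\ldots,n+1\}$.
We show that this bound is attained, for every nonzero value of
$\chi(\OO_X)$, in every dimension $n\ge 3$ other than possibly $4$ and $6$.
In odd dimension $n\ge3$, we classify the Amitsur groups whose order is prime
to $\chi(\OO_X)$.
We also extend the bound from line bundles to torsors under tori.
As a consequence, twice the same number annihilates the universal torsor
obstruction and all the higher Amitsur groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that a finite group $G$ acts on a smooth projective complex variety
$X$ of dimension $n$.
The obstruction to lifting the action to an invariant line bundle defines a
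homomorphism
\[
\partial : \Pic(X)^G \to H^2(G,\CC^\times),
\]
whose image is the \emph{Amitsur group} $\Am(X,G)$.
It is an equivariant birational invariant~\cite{BCDP}.
It has been studied for curves~\cite{Dol}, rational surfaces~\cite{BCDP},
toric varieties~\cite{DS} and smooth Fano threefolds~\cite{Sha1,Sha2}.

Put
\[
\nu_n := \operatorname{lcm}\{1,\ldots,n+1\}.
\]
Duncan and Sharma \cite[Theorem~4.2]{DS} proved that, for any $X$ and $G$,
\begin{equation} \label{eq:DS}
\chi(\OO_X)\,\nu_n\cdot \Am(X,G)=0 .
\end{equation}
When $\chi(\OO_X)=1$, they show that no prime factor of $\nu_n$ can be
removed, using a different variety for each prime \cite[Remark~4.3]{DS}.
They also observe that the bound need not be sharp for curves of higher genus
\cite[Remark~4.5]{DS}.
This leaves the problem of finding the largest exponent for given $n$ and
$\chi(\OO_X)$.
We solve it in all but four dimensions:

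\begin{theorem}[cf.~Theorem~\ref{thm:attained}] \label{thm:1}
Let $n\ge3$ with $n\ne4,6$, and let $\chi_0$ be a nonzero integer.
There is a smooth projective $n$-fold $X$, with a faithful action of a finite
group $G$, such that $\chi(\OO_X)=\chi_0$ and $\Am(X,G)$ is cyclic of order
$|\chi_0|\,\nu_n$.
\end{theorem}

In odd dimension, the same construction identifies the groups themselves.
For a finite abelian group $A$ with $p$-primary part $\bigoplus_i\ZZ/q_i\ZZ$,
write $d_p(A):=\sum_i(q_i-1)$.
As in \cite{DS}, actions are not required to be faithful.

\begin{theorem}[cf.~Theorem~\ref{thm:classification}] \label{thm:2}
Let $n\ge3$ be odd, let $\chi_0\ne0$, and let $A$ be a finite abelian group of
order prime to $\chi_0$.
Then $A$ is the Amitsur group of an action on a smooth projective $n$-fold $X$
with $\chi(\OO_X)=\chi_0$ if and only if $d_p(A)\le n$ for every prime $p$.
\end{theorem}

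Necessity is a short numerical argument.
The substance of the theorem is that different primes do not interact.
For example, the Amitsur groups of threefolds with $\chi(\OO_X)=1$ are exactly
the subgroups of $\ZZ/12\ZZ$ and of $(\ZZ/2\ZZ)^3\times\ZZ/3\ZZ$.

Our third result strengthens \eqref{eq:DS} itself.
Let $M$ be a $G$-lattice and put $T=\Hom(M,\CC^\times)$.
An equivariant homomorphism $\lambda:M\to\Pic(X)$ is the type of a $T$-torsor
over $X$, and there is an obstruction $\partial(\lambda)\in H^2(G,T)$ to
lifting the action to this torsor.
If $\Pic(X)$ is a lattice, then $\partial(\mathrm{id})$ is the
\emph{universal torsor obstruction} of \cite{HT}.
Scavia, Tschinkel and Zhang~\cite{STZ} define the \emph{higher Amitsur groups}
\[
\Am^i(X,G;T):=\operatorname{im}\left(
H^{i-2}(G,\Hom(M,\Pic(X)))\to H^i(G,T)\right)
\]
for all $i\ge2$, and prove that they are stable birational invariants.

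\begin{theorem}[cf.~Theorem~\ref{thm:torsor} and Corollary~\ref{cor:higher}]
\label{thm:3}
Let $J$ be the image of $G$ in $\operatorname{GL}(M)$.
Then $\chi(\OO_X)\nu_n\,\partial(\lambda)$ is inflated from a class of order at
most $2$ in $H^2(J,T)$.
The integer $2\chi(\OO_X)\nu_n$ annihilates $\Am^i(X,G;T)$ for all $i\ge2$ and
all $T$.
\end{theorem}

Taking $M=\ZZ$, so that $J$ is trivial, gives back \eqref{eq:DS}.
In the dimensions covered by Theorem~\ref{thm:1}, the bound is optimal up to
the factor $2$.
We do not know whether this factor is needed.
We also leave open Theorem~\ref{thm:1} for $n=2,4,6$, and
Theorem~\ref{thm:2} for even $n$.

To prove Theorems~\ref{thm:1} and~\ref{thm:2}, we start with one variety for
each prime and cut their product by invariant hypersurfaces, as in the
Godeaux--Serre construction (see \cite[\S2]{Sch}).
This produces the right Amitsur group and the right congruence class for
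$\chi(\OO_X)$, but it makes $(-1)^n\chi(\OO_X)$ very large.
The main difficulty is to cancel this excess without losing any Amitsur
classes.
We do so by twisting a family of curves by norms.
The model for the cancellation is the threefold of general type with
$\chi(\OO_X)=0$ found by Ein and Lazarsfeld~\cite{EL}.

Section~\ref{sec:prelims} fixes our conventions, and
Section~\ref{sec:polynomials} contains three lemmas on numerical polynomials.
In Section~\ref{sec:upper}, we prove Theorem~\ref{thm:3} and the necessity in
Theorem~\ref{thm:2}.
In Section~\ref{sec:prescribe}, we reduce the existence statements to finding
certain ``twisting families,'' which are built in Section~\ref{sec:families}.
Section~\ref{sec:extremal} completes the proofs of
Theorems~\ref{thm:1} and~\ref{thm:2}.

\section{Preliminaries}
\label{sec:prelims}

Varieties are complex and irreducible.
A \emph{$G$-variety} is a smooth projective variety with an action of the
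finite group $G$.
We often specify one by its function field, choosing the model so that the
actions and maps under discussion are regular.

\subsection{Amitsur groups and symbols}

The map $\partial$ is the double connecting map of
\begin{equation} \label{eq:four_term}
1\to\CC^\times\to\CC(X)^\times\to\operatorname{Div}(X)\to\Pic(X)\to0
\end{equation}
(see \cite[Theorem~2.1]{STZ}).
Since $H^1(G,\operatorname{Div}(X))=0$, we have
\[
\Am(X,G)=\ker\left(H^2(G,\CC^\times)\to H^2(G,\CC(X)^\times)\right).
\]
We use this as the definition for smooth quasi-projective varieties.
Any equivariant rational map $X\dashrightarrow X'$, dominant or not, gives
$\Am(X',G)\subseteq\Am(X,G)$: compactify, resolve the indeterminacy and pull
back line bundles.
In particular, $\Am(X\times X',G\times G')$ contains
$\Am(X,G)\oplus\Am(X',G')$.

If the action is faithful, then $H^2(G,\CC(X)^\times)$ embeds in the Brauer
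group of $K=\CC(X)^G$.
Suppose that $G$ acts on $x,y\in\CC(X)^\times$ by characters of order dividing
$q$.
The cup product of these characters is a class in $H^2(G,\CC^\times)$ which
maps, up to sign, to the symbol $(x^q,y^q)_q\in\operatorname{Br}(K)$.
Thus it lies in $\Am(X,G)$ exactly when the symbol vanishes.
If the two characters identify $G$ with $(\ZZ/q\ZZ)^2$, then their cup product
generates $H^2(G,\CC^\times)\cong\ZZ/q\ZZ$.
Symbols are bimultiplicative, $(a,b^d)_q=(a,b)_{q/d}$ for $d\mid q$, and
$(a,b)_q=0$ if $b$ is a norm from $K[t]/(t^q-a)$; see \cite[Chapter~4]{GS}.

\subsection{Complete intersections and covers}

A line bundle on a $G$-variety $W$ is \emph{descended} if it is pulled back
from $W/G$.
We write line bundles additively, and $[L]$ denotes the class of $L$ in the
Grothendieck ring $K(W)$.

We use Bertini's theorem in the following form.
On a smooth variety, take a base point free linear system of invariant
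sections whose morphism has image of dimension at least $2$.
Then a general member is smooth, irreducible and $G$-stable, and it meets any
given dense open set.
In particular, a faithful action stays faithful on it.

For a projective morphism $\pi:V\to S$ of smooth varieties, put
\[
[V]:=\sum_i(-1)^i[R^i\pi_*\OO_V]\in K(S).
\]
This class depends only on the birational type of $V$ over $S$, and it may be
computed on a model with rational singularities.
It commutes with pullback to a smooth variety $S'$ whenever $V\times_SS'$ is
smooth of the expected dimension, since the square is then Tor-independent.

Finally, consider the normalized cover $v^q=f$ of a smooth variety, where
$\operatorname{div}(f)=\sum a_jD_j$ and the branch divisor has simple normal
crossings.
It has rational singularities, and its structure sheaf pushes forward to
$\bigoplus_{i=0}^{q-1}\OO(-L_i)$, where
$L_i\sim_{\mathbb{Q}}\sum_j\{ia_j/q\}D_j$ and braces denote the fractional
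part \cite[\S3]{EV}.

\section{Numerical polynomials}
\label{sec:polynomials}

For a lattice $M$, let $\Num_j(M)$ be the group of integer-valued polynomials
on $M$ of degree at most $j$.
Such a polynomial extends to a continuous function
$M\otimes\ZZ_\ell\to\ZZ_\ell$ for each prime $\ell$.

\begin{lemma} \label{lem:linear}
If $f\in\Num_{n+1}(M)$, then $\nu_n$ times the linear part of $f$ lies in the
dual lattice $M^\vee$.
\end{lemma}

\begin{proof}
For $m\in M$, write $f(xm)=\sum_{i\le n+1}a_i\binom{x}{i}$ with $a_i\in\ZZ$.
The coefficient of $x$ is $\sum_{i\ge1}(-1)^{i-1}a_i/i$.
\end{proof}

Put
\[
P_j(x):=\chi(\PP^j,\OO(-x))=\prod_{u=1}^j\left(1-\frac{x}{u}\right).
\]
These polynomials satisfy
\begin{equation} \label{eq:P}
P_j(x)=P_{j+1}(x)-P_{j+1}(x+1),\qquad
xP_j(x)=(j+1)\left(P_j(x)-P_{j+1}(x)\right).
\end{equation}

\begin{lemma} \label{lem:congruence}
Let $r>1$ be a power of a prime $p$, let $q=p^kr$ with $k\ge0$, and let
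$e\in\ZZ$.
Write $\langle i\rangle$ for the least non-negative residue of $i$ modulo $p$.
Then, modulo $p^{k+1}$,
\[
\sum_{i=0}^{q-1}P_{r-1}(i)\equiv p^k
\quad\text{and}\quad
\sum_{i=0}^{q-1}P_{r-2}(i)\left(1-e\langle -i\rangle\right)\equiv e\,p^k .
\]
\end{lemma}

\begin{proof}
The product formula gives $P_{r-1}(q)\equiv1$ and $P_r(q)\equiv1-p^k$.
Summing \eqref{eq:P} over $0\le i<q$, we find
\begin{gather*}
\sum P_{r-1}(i)=1-P_r(q)\equiv p^k,\qquad
\sum P_{r-2}(i)=1-P_{r-1}(q)\equiv0,\\
\sum iP_{r-2}(i)\equiv(r-1)(-p^k)\equiv p^k .
\end{gather*}
Since $\langle-i\rangle=p\lceil i/p\rceil-i$, it remains to show that $p^k$
divides
\[
\sum_{i=0}^{q-1}\lceil i/p\rceil P_{r-2}(i)
=\sum_{l=0}^{q/p-1}P_{r-1}(pl+1)-\frac{q}{p}P_{r-1}(q).
\]
It divides the last term.
As $xP_{r-1}(x)=\pm r\binom{x}{r}$, the polynomial $P_{r-1}(pl+1)/p$ in $l$ is
integer-valued of degree less than $r$.
Its sum over $0\le l<q/p$ is therefore an integral combination of the numbers
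$\binom{q/p}{i}$ with $1\le i\le r$.
Each of these has $\ord_p\ge\ord_p(q/p)-\ord_p(i)\ge k-1$.
\end{proof}

\begin{lemma} \label{lem:tuning}
Let $\Psi(x,x')$ be a numerical polynomial of degree $b\ge2$ whose leading form
takes both signs for $x,x'\ge0$.
Suppose that $\Psi\equiv\chi_0\pmod{\delta}$ on $\ZZ^2$, where $\delta\ne0$.
For every $C>0$, there are positive integers $x,x',\mu_1,\ldots,\mu_s$, with
$s\ge0$, such that
\[
\Psi(x,x')+\delta\sum_i\binom{\mu_i}{b}=\chi_0
\quad\text{and}\quad
\min(x,x')\ge C+\sum_i\mu_i .
\]
\end{lemma}

\begin{proof}
Every integer $a\ge0$ is a sum $\sum\binom{\mu_i}{b}$ with
$\sum\mu_i=O(a^{1/b})$.
Indeed, subtracting the largest $\binom{\mu}{b}\le a$ leaves less than
$\binom{\mu}{b-1}$, which is at most $a/2$ for large $a$, and we can iterate.

Choose points $Q_\pm$ with positive integer coordinates at which the leading
form has opposite signs.
For a large integer $t$, the function $(\chi_0-\Psi)/\delta$ has opposite
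signs at $tQ_\pm$.
Join these points by unit steps inside the rectangle that they span.
Along this path $x,x'\ge t$, and each step changes the function by
$O(t^{b-1})$.
So somewhere its value is an integer $a$ with $0\le a=O(t^{b-1})$.
The corresponding $\sum\mu_i$ is $o(t)$.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

In this section, $X$ is a $G$-variety of dimension $n$.

\subsection{A uniform bound for torsors}

Let $M$, $T$, $\lambda$ and $J$ be as in the introduction, and let
$\mathcal{T}\to X$ be a $T$-torsor of type $\lambda$.
The lifts of elements of $G$ to $\mathcal{T}$ form an extension $G_\lambda$ of
$G$ by $T$, whose class is $\partial(\lambda)$ up to sign.
The polynomial $f(m):=\chi(X,\lambda(m))$ lies in $\Num_n(M)^J$.

We use connective complex $K$-theory $ku$, which records both the Euler
characteristic and the dimension.
Its algebraic counterpart plays a similar role in Zainoulline's degree
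formula~\cite{Zai}.

\begin{theorem} \label{thm:torsor}
There is a class $\tau\in H^2(J,T)$ with $2\tau=0$, depending only on $n$, the
$J$-lattice $M$ and the polynomial $f$, whose inflation to $G$ is
$\chi(\OO_X)\nu_n\,\partial(\lambda)$.
\end{theorem}

\begin{proof}
We have $BT=K(M^\vee,2)$, and the exponential sequence identifies $H^2(-,T)$
with $H^3(-,M^\vee)$ for finite groups.
Pairing with the line bundles on $BT$ attached to the elements of $M$ gives
\[
ku_{2j}(BT)=\Num_j(M),\qquad ku_{2j+1}(BT)=0 .
\]
For $M=\ZZ$, this holds because the standard basis of
$ku_*(\CC\PP^\infty)$ over $ku_*$ gives the polynomials $\binom{m}{i}$.
The general case follows from the K\"unneth formula.
The Pontryagin product becomes multiplication of polynomials, and the Hurewicz
image of $a\in\pi_2(BT)=M^\vee$ is the linear function $a$.

Consider a fibration over a space $B$ with fiber $BT$ and monodromy in $J$.
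Apply $\Omega^{\infty+2n}(ku\wedge(-)_+)$ to each fiber, and keep the component
indexed by $f$.
The new fiber is simply connected with $\pi_2=\Num_{n+1}(M)$.
The first obstruction to a section is thus a natural class
\[
o\in H^3(B,\Num_{n+1}(M)).
\]

We first compute $o$ in the universal case.
Here $B$ is the homotopy orbit space $K(M^\vee,3)_{hJ}$, with tautological
class $\iota\in H^3(B,M^\vee)$.
The Serre spectral sequence and the zero section $BJ\to B$ show that
\[
o=\kappa+\varphi_*\iota
\]
for unique $\kappa\in H^3(J,\Num_{n+1}(M))$ and
$\varphi\in\Hom_J(M^\vee,\Num_{n+1}(M))$.
Over a $3$-sphere representing $a\in M^\vee$, the fibration is clutched by
translation along $a:S^2\to BT$, so the obstruction is the Pontryagin product
of $a$ and $f$.
Hence $\varphi(a)=\pm af$, with a universal sign.

The class $\kappa$ is the obstruction for the restriction to $BJ$, which is a
bundle of topological abelian groups.
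Inversion in the fibers, combined with complex conjugation on $ku$, acts on
$ku_{2j}(BT)$ by $(-1)^j$.
Multiplying by $(-1)^n$, we obtain a fiberwise self-map which preserves the
component $f$ and acts by $-1$ on its $\pi_2$.
Therefore $2\kappa=0$.

Now take the fibration $BG_\lambda\to BG$, for which $\iota$ pulls back to
$\pm\partial(\lambda)$.
The bundle $X_{hG}\to BG$ has closed manifolds as fibers and a complex vertical
tangent bundle.
The fiberwise Pontryagin--Thom map and Thom isomorphism give a section of the
associated fibration with fiber $\Omega^{\infty+2n}(ku\wedge X_+)$.
On a fiber it is the fundamental class, which pairs with a line bundle $L$ to
give $\chi(X,L)$, by Hirzebruch--Riemann--Roch.
Push this section forward along the map
\[
X_{hG}\simeq\mathcal{T}_{hG_\lambda}\to BG_\lambda
\]
over $BG$.
The result is a section in the component $f$, so $o=0$.

Finally, apply the $J$-homomorphism $\rho:\Num_{n+1}(M)\to M^\vee$ of
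Lemma~\ref{lem:linear} to the coefficients.
Since $\rho(af)=\nu_nf(0)\,a$ and $f(0)=\chi(\OO_X)$, the equation $o=0$ gives
the theorem with $\tau=\rho_*\kappa$.
\end{proof}

\begin{corollary} \label{cor:higher}
The integer $2\chi(\OO_X)\nu_n$ annihilates $\Am^i(X,G;T)$ for all $i\ge2$ and
all $T$.
\end{corollary}

\begin{proof}
Let $\alpha\in\Ext^2_G(\Pic(X),\CC^\times)$ be the class of
\eqref{eq:four_term}.
By \cite[Theorem~2.1]{STZ}, the group $\Am^i(X,G;T)$ consists of the Yoneda
products $\alpha\circ\gamma$ with $\gamma\in\Ext^{i-2}_G(M,\Pic(X))$.
Let $M'$ be the $(i-2)$th syzygy of $M$ in a resolution by finitely generated
free $\ZZ G$-modules.
It is a lattice, and $\gamma=\lambda'\circ\gamma'$ for some equivariant map
$\lambda':M'\to\Pic(X)$ and some $\gamma'\in\Ext_G^{i-2}(M,M')$.
Thus $\alpha\circ\gamma=\partial(\lambda')\circ\gamma'$, and
Theorem~\ref{thm:torsor} applies to $\lambda'$.
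\end{proof}

\subsection{Primary components}

The following argument is dual to Olson's computation of the Davenport constant
of an abelian $p$-group~\cite{Ols}.
The same quantity occurs in the canonical $p$-dimension of a product of
Severi--Brauer varieties~\cite{KM}.

\begin{lemma} \label{lem:primary}
If $p\nmid\chi(\OO_X)$, then $d_p(A)\le n$ for every subgroup $A$ of
$\Am(X,G)$.
\end{lemma}

\begin{proof}
Let $\partial(L_1),\ldots,\partial(L_s)$ be a basis of the $p$-primary part of
$A$, with orders $q_i$, and put $f(x)=\chi(\sum x_iL_i)$.
We have $\chi(L)\partial(L)=0$ for every invariant line bundle $L$
\cite[Proposition~2.7]{DS}.
So $p$ divides $f(x)$ at each nonzero point of the box $0\le x_i<q_i$.
The iterated difference $\Delta_1^{q_1-1}\cdots\Delta_s^{q_s-1}f(0)$ is then
congruent to $\pm f(0)$ modulo $p$, and hence is nonzero.
Thus $d_p(A)\le\deg f\le n$.
\end{proof}

\section{Prescribing the Euler characteristic}
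\label{sec:prescribe}

Fix $n\ge3$, a prime $p$ and a finite $p$-group $G_p$.
Let $Y\to W$ be a surjective morphism of $G_p$-varieties whose general fiber
$F$ is a curve, possibly disconnected.
Assume that $1\le\dim W\le n-1$.

Let $E\to W$ be the total space of a direct sum of descended line bundles, each
carrying a nonzero weight in $\ZZ_{\ge0}^2$.
The weights define an action of $\Gm^2$, and the $\Gm^2$-equivariant
Grothendieck ring of $E$ is $K(W)[z^{\pm1},z'^{\pm1}]$.
We normalize so that the zero scheme of a function of weight $(i,j)$ has class
$1-z^iz'^j$.

\begin{definition} \label{def:family}
Let $V$ be a smooth variety with an action of $G_p\times\Gm^2$ in which $G_p$
acts faithfully.
Let $V\to E$ be an equivariant projective morphism, of relative dimension one
over its image.
Assume that the image is either $E$ or the zero set of a nonzero homogeneous
function of nonzero weight, and let $\epsilon\in\{0,1\}$ be its codimension.
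Write $\xi(z,z')$ for the equivariant class $[V]$, and
$R(z,z')=\sum R_{ij}z^iz'^j$ for the Laurent polynomial of ranks of its
coefficients.
Put $b=n-1+\epsilon$.
We call $V$ a \emph{twisting family} for $Y\to W$ in dimension $n$ if:
\begin{enumerate}[label=(T\arabic*)]
\item $\xi(1,1)=[Y]$ when $\epsilon=0$, and $\xi(1,z')=(1-z')[Y]$ when
$\epsilon=1$;
\item $R(1,z')=\sigma_0+\sigma z'$ for integers $\sigma_0$ and $\sigma\ne0$;
\item the form $\Theta(x,x'):=\sum R_{ij}(ix+jx')^b$ takes both signs for
$x,x'\ge0$.
\end{enumerate}
\end{definition}

These conditions are preserved if we multiply $W$, $Y$, $E$ and $V$ by a smooth
projective variety with a faithful action of another $p$-group, as long as
$\dim W\le n-1$ still holds.

\begin{proposition} \label{prop:prescribe}
Let $V$ be a twisting family for $Y\to W$ in dimension $n$, and let
$\chi_0\ne0$ satisfy $\ord_p\chi(\OO_Y)\le\ord_p\chi_0$.
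Let $\Pi$ be a finite set of primes different from $p$, containing all such
primes that divide $\sigma$.
For $\ell\in\Pi$, let $G_\ell$ be an $\ell$-group, and let $W_\ell$ be a
faithful $G_\ell$-variety of positive dimension with
$\ord_\ell\chi(\OO_{W_\ell})\le\ord_\ell\chi_0$.
Assume, for each $\ell\in\Pi$, that either
\begin{enumerate}
\item $\dim W_\ell\le n-1$ and $\ell\nmid\chi(\OO_F)$, or
\item $\dim W_\ell\le n-2$ and
$\ell\nmid\chi\left(W,[Y](1-[-H_0])^{\dim W-1}\right)$ for a line bundle $H_0$
such that $p^aH_0$ is descended for some $a\ge0$.
\end{enumerate}
Put $G=G_p\times\prod G_\ell$.
Then there is a faithful $G$-variety $X$ of dimension $n$ with
$\chi(\OO_X)=\chi_0$ and
\[
\Am(X,G)\supseteq\Am(V,G_p)\oplus\bigoplus_{\ell\in\Pi}\Am(W_\ell,G_\ell).
\]
\end{proposition}

\begin{proof}
Blow up a general orbit in $W$ and in each $W_\ell$, and pull back $Y$, $E$ and
$V$.
The hypotheses are unaffected, since $Y$ and $V$ are smooth over a general
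point of $W$.
Each exceptional divisor (on a curve, the orbit itself) is descended.
Its top self-intersection number is, up to sign, a power of the corresponding
prime.

\smallskip
\emph{Step 1: the congruence class.}
Put
\[
\mathcal{W}=W\times\prod_{\ell\in\Pi}W_\ell\times(\PP^1)^n,\qquad
c=\dim\mathcal{W}-n+1,
\]
with $G$ acting trivially on the lines.
We claim that there are descended classes $D_1,\ldots,D_c$ with
\begin{equation} \label{eq:congruence}
\chi\Bigl(\mathcal{W},\,[Y]\prod_{i=1}^c(1-[-D_i])\Bigr)\equiv\chi_0
\pmod{\sigma|G|}.
\end{equation}
The left side is a numerical polynomial in the $D_i$.
By the Chinese remainder theorem, it suffices, for each
$\ell\in\Pi\cup\{p\}$, to make it equal to $\chi_0$ using
$\ZZ_\ell$-linear combinations of descended classes.
We take each $D_i$ from a single factor of $\mathcal{W}$, so that the left side
is a product of contributions from the factors.

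On each $W_{\ell'}$ with $\ell'\ne\ell$, take $\dim W_{\ell'}$ copies of the
exceptional class.
This contributes a unit of $\ZZ_\ell$.
If $\ell=p$, take no classes on $W$, which then contributes $\chi(\OO_Y)$.
If $\ell\ne p$, take no classes on $W_\ell$, which contributes
$\chi(\OO_{W_\ell})$, and on $W$ take either $\dim W$ copies of the exceptional
class in case (a), or $\dim W-1$ copies of $H_0$ in case (b).
Then $W$ contributes a unit.

So far the first factors have been cut to some dimension $d\le n-1$, and $d+1$
classes remain to be chosen.
Take $\OO(u)$ on one line, with $u\in\ZZ_\ell$, and $\OO(1)$ on $d$ other
lines.
The lines contribute $u$.
By the hypotheses on valuations, some $u$ makes the product equal to $\chi_0$.
This proves the claim.

Adding sufficiently divisible multiples of an ample class, we may assume that
the $D_i$ come from very ample classes on $\mathcal{W}/G$.
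Let $Z$ be the intersection of general invariant members of
$D_1,\ldots,D_{c-\epsilon}$.
It is a $G$-variety of dimension $b$.
By Bertini's theorem, $V_Z:=V\times_WZ$ is a smooth variety on which $G$ acts
faithfully.
Put $D=\epsilon D_c$.
By (T1), the left side of \eqref{eq:congruence} equals $\chi(Z,\xi(1,[-D]))$.

\smallskip
\emph{Step 2: the exact value.}
Let $H$ be the pullback of a sufficiently divisible very ample class on $Z/G$.
Then
\[
\Psi(x,x'):=\chi\bigl(Z,\xi([-xH],[-D-x'H])\bigr)
\]
is congruent to $\chi_0$ modulo $\sigma|G|$ on all of $\ZZ^2$.
By Riemann--Roch, its leading form is $(-H)^b\,\Theta/b!$.

Let $Z'\to Z$ be the blow-up of $s$ general orbits, each of size $N$, with
exceptional divisors $B_1,\ldots,B_s$.
Put
\[
L=xH,\qquad L'=D+x'H-\sum_i\mu_iB_i .
\]
On the blow-up of a point of a smooth $b$-fold, twisting a pulled-back class of
rank $r$ by $\mu$ times the exceptional divisor adds
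$(-1)^{b-1}r\binom{\mu}{b}$ to its Euler characteristic.
By (T2), it follows that
\[
\chi\bigl(Z',\xi([-L],[-L'])\bigr)
=\Psi(x,x')+(-1)^{b-1}\sigma N\sum_i\binom{\mu_i}{b}.
\]
Since $N$ divides $|G|$, condition (T3) and Lemma~\ref{lem:tuning} let us make
this number equal to $\chi_0$, with $\min(x,x')-\sum\mu_i$ as large as we like.

\smallskip
\emph{Step 3: the variety.}
Pull $V\to E$ back to $Z'$, and twist it by the $\Gm^2$-torsor of $(L,L')$.
We obtain a $G$-equivariant projective morphism $V'\to E'$ of smooth varieties.
A summand $L_0$ of $E$ of weight $(i,j)$ becomes the summand $L_0+iL+jL'$ of
$E'$.
The classes $D$ and $H-B_1,\ldots,H-B_s$ are generated by invariant sections.
By Step~2, we may therefore assume that each summand of $E'$ is the sum of $H$
and a line bundle generated by invariant sections.

Choose general invariant sections of the summands, one after another, and let
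$X\subset V'$ be the preimage of the resulting section of $E'$.
Each equation sets a tautological section equal to a general invariant one.
It therefore defines a general member of a base point free system containing a
subsystem of the form $|H|^G+(\text{free})$.
The image of $X$ in $Z'$ is either all of $Z'$ or the zero set of a section of
a big line bundle.
So at every stage the image in $Z$ has dimension at least $n-1\ge2$, and
Bertini's theorem applies.
Hence $X$ is a faithful $G$-variety of dimension $b-\epsilon+1=n$.
By base change,
\[
\chi(\OO_X)=\chi\bigl(Z',\xi([-L],[-L'])\bigr)=\chi_0 .
\]

Over a dense open subset of $Z'/G$, the variety $V'$ is equivariantly
isomorphic to $V_Z$, and $X$ meets this part of $V'$.
This gives an equivariant rational map
$X\dashrightarrow V\times\prod W_\ell$, and hence the inclusion of Amitsur
groups.
\end{proof}

\section{Twisting families}
\label{sec:families}

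\subsection{Norm hypersurfaces}

Let $q>1$ be a prime power, $\zeta$ a primitive $q$th root of unity, and
$j\ge1$.
Let $N_{q,j}$ have function field $\CC(x_1,\ldots,x_j)(y)$, where
\[
y^q=\prod_{i=0}^{q-1}\left(1+\zeta^ix_1+\zeta^{2i}x_2+\cdots+\zeta^{ji}x_j\right).
\]
The group $\Gamma_q=\langle g,h\rangle\cong(\ZZ/q\ZZ)^2$ acts faithfully:
$g$ multiplies $y$ by $\zeta$ and fixes each $x_u$, while $h$ fixes $y$ and
multiplies $x_u$ by $\zeta^u$.
The equation exhibits $y^q$ as a norm from $\CC(x_1,\ldots,x_j)$ to the
invariant field, so
\begin{equation} \label{eq:symbol}
(x_1^q,y^q)_q=0,\qquad
\Am(N_{q,j},\Gamma_q)=H^2(\Gamma_q,\CC^\times)\cong\ZZ/q\ZZ .
\end{equation}
By the Vandermonde determinant, the $q$ branch hyperplanes in $\PP^j$ are in
general position.
Hence
\begin{equation} \label{eq:chi_norm}
\chi(\OO_{N_{q,j}})=\sum_{i=0}^{q-1}P_j(i)=1-P_{j+1}(q).
\end{equation}
This equals $1$ for $j=q-1$, and $q(3-q)/2$ for $j=1$.

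\subsection{Dimension at least five}

We use one of the following two sets of data.
Each consists of a $G_p$-variety $W$, two functions $c,\theta\in\CC(W)$, and an
action of $G_p$ on a new variable $v$.

\begin{enumerate}[label=(\Alph*)]
\item Let $r\ge3$ be a power of $p$, and let $q=p^kr$ and $G_p=\Gamma_q$.
Let $W$ be a model of $N_{q,r-2}/\langle g^{q/p}\rangle$ mapping to
$\PP^{r-2}$.
Put $c=y^p$ and $\theta=x_1^{q/p}$.
The group acts on $v$ as it does on $y$.
\item Let $p=2$, $G_p=\Gamma_2\times\ZZ/2\ZZ$ and $W=N_{2,1}$.
Put $c=1$ and $\theta=x_1$.
The factor $\Gamma_2$ fixes $v$, while $\ZZ/2\ZZ$ negates $v$ and acts
trivially on $W$.
\end{enumerate}

Put $e=3$ if $p=2$, $e=2$ if $p=3$, and $e=1$ if $p\ge5$.
With $t$ an invariant variable, let $Y$ have function field $\CC(W)(t,v)$,
where
\[
v^p=c/\Phi,\qquad \Phi=\prod_{a=1}^e(t^p-a\theta^p).
\]
The general fiber $F$ of $Y\to W$ is a cyclic cover of degree $p$ of the line,
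with $pe$ branch points.
Its genus $\gamma$ is $2$, $4$ or $(p-1)(p-2)/2$ in the three cases, and
$\chi(\OO_F)$ is $-1$, $-3$ or $-p(p-3)/2$.

\begin{lemma} \label{lem:Y}
In case \textup{(B)}, we have $\chi(\OO_Y)=-1$.
In case \textup{(A)}, we have $\ord_p\chi(\OO_Y)=k$.
If moreover $p\ge5$ and $H_0$ is the hyperplane class of $\PP^{r-2}$, then
$qH_0$ is descended and $\chi(W,[Y](1-[-H_0])^{r-3})$ is prime to $(p-3)/2$.
\end{lemma}

\begin{proof}
Use the coordinate $t/\theta$ on the line.
In case (B), it shows that $Y$ is birational to $W\times F$, and $W$ is a
conic.
In case (A), it shows that $Y$ is birational to the cover
$v^q=y^q/\Phi^{q/p}$ of $\PP^{r-2}\times\PP^1$, whose branch divisor has simple
normal crossings.
The eigensheaves are $\OO(-i,-e\langle-i\rangle)$ for $0\le i<q$.
Since $p\nmid e$, Lemma~\ref{lem:congruence} gives $\ord_p\chi(\OO_Y)=k$.

The $q$th powers of the homogeneous coordinates are invariant, so $qH_0$ is
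descended.
For $p\ge5$, the last Euler characteristic in the statement is
$\sum_{i<q}(1-i)(1-\langle-i\rangle)$.
Group the terms in blocks of length $p$, and note that
$\sum_{i<p}(1-\langle-i\rangle)=\chi(\OO_F)$.
Modulo $\chi(\OO_F)$, the sum is then
\[
\frac{q}{p}\sum_{i=0}^{p-1}(1-i)(1-\langle-i\rangle)
=\frac{q}{p}\left(1+\binom{p-1}{3}\right).
\]
This is congruent to $q/p$ modulo $(p-3)/2$.
\end{proof}

We now construct the family.
Choose a descended effective divisor $\Delta$ on $W$ which bounds the poles of
$\theta^{p-1}$.
Let $E$ have fiber coordinates $s_{ij}$ of weight $(1,0)$ for $0\le i,j<p$, a
coordinate $u$ of weight $(p,0)$, and coordinates $w,w'$ of weight $(0,1)$.
The $s_{ij}$ with $j\ge1$ take values in $\OO(-\Delta)\subseteq\OO$, and the
other summands are trivial.
The norms
\[
f_i:=\prod_{\omega^p=1}\ \sum_{j=0}^{p-1}(\omega\theta)^js_{ij}
\]
are invariant regular functions on $E$ of weight $(p,0)$.
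Let $S\subset E$ be the hypersurface
\[
w\,u^p=w'f_0f_1\cdots f_{p-1}.
\]
Let $V$ be an equivariant resolution of the normalization of $S\times\PP^1$ in
the field $\CC(S)(t,v)$, where now
\[
v^p=c\,\Xi,\qquad \Xi=f_1f_2^2\cdots f_{p-1}^{p-1}/\Phi .
\]

\begin{proposition} \label{prop:large}
Suppose that $\dim W\le n-1$ and either $p=2$ and $n\ge5$, or $n+1$ is a power
of $p$ and $n\ge8$.
Then $V$ is a twisting family in dimension $n$, with $\sigma=-\chi(\OO_F)$.
Its Amitsur group contains $\ZZ/q\ZZ$ in case \textup{(A)} and $(\ZZ/2\ZZ)^2$ in
case \textup{(B)}.
\end{proposition}

\begin{proof}
The action of $G_p$ is faithful, and $\Xi$ is a norm from the extension of
$\CC(V)^{G_p}$ generated by $\theta$.
In case (A), equation \eqref{eq:symbol} gives
\[
(x_1^q,v^q)_q=(x_1^q,y^q)_q+(\theta^p,\Xi)_p=0 .
\]
In case (B), both $(x_1^2,y^2)_2$ and $(x_1^2,v^2)_2$ vanish.
This proves the last assertion.

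Where $uf_0\cdots f_{p-1}\ne0$, the hypersurface $S$ is smooth over $W$.
Over this open set, $V$ is birational to the twist of $Y\times_WS$ by the
\'etale cover that extracts a $p$th root of $\prod f_i^i$.
Restrict to the subvariety $W\times\mathbb{A}^2$ given by $u=s_{i0}=1$ and
$s_{ij}=0$ for $j\ge1$.
It is stable under $1\times\Gm$, it meets $S$ transversally in $\{w=w'\}$, and
the cover splits on it.
Thus $\xi(1,z')=(1-z')[Y]$, which gives (T1) and (T2).

To compute $R$, we work over a general point of $W$.
There the linear factors $\eta_1,\ldots,\eta_{p^2}$ of the $f_i$ are
independent, and $S$ is the normal toric variety
\[
wu^p=\eta_0\eta_1\cdots\eta_{p^2},\qquad\text{where }\eta_0:=w' .
\]
Let $\widetilde{S}$ be its normalization in a $p$th root of $\prod f_i^i$,
which is again toric.
Then $V$ is birational to $(\widetilde{S}\times F)/\mu_p$, which has rational
singularities.
The invariant part of $H^*(F,\OO_F)$ has Euler characteristic $1$, and the
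other eigenspaces contribute $-\gamma$ in total.
It remains to find the classes of the eigensheaves of $\OO_{\widetilde{S}}$.

Put $\tilde z=z^p$.
The invariant eigensheaf $\OO_S$ has class $1-\tilde z^pz'$.
For $0<m<p$, the $m$th eigensheaf has a basis of monomials
$u^j\prod\eta_a^{e_a}$.
Here $j,e_0\in\ZZ$ and $e_a\in mi/p+\ZZ$ when $\eta_a$ divides $f_i$.
Regularity along the toric divisors $\{w=\eta_a=0\}$ and $\{u=\eta_a=0\}$ means
that
\[
e_a\ge0\quad\text{and}\quad pe_a+j\ge0\qquad\text{for all }a .
\]
For fixed $j$, these monomials span a free module of rank one over
$\CC[\eta_0,\ldots,\eta_{p^2}]$.
The fractional parts $\{mi/p\}$ run through $0,1/p,\ldots,(p-1)/p$.
So for $j\ge0$, the generator has degree $\tilde z^{\,j+(p-1)/2}$.
For $-p\le j\le-1$, it acquires the factor $w'$ and one more copy of exactly
$|j|$ of the $f_i$, and so has degree $\tilde z^{(p-1)/2}z'$.
Lowering a negative $j$ by $p$ multiplies the generator by $w$.
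Summing these degrees and multiplying by $(1-\tilde z)(1-z')$, we get the class
\[
\tilde z^{(p-1)/2}\bigl((1-z')+pz'(1-\tilde z)\bigr),
\]
which is independent of $m$.
Therefore
\[
R=1-\tilde z^pz'-\gamma\,\tilde z^{(p-1)/2}\bigl(1+(p-1)z'-p\tilde zz'\bigr).
\]

Here $b=n$.
We find that $\Theta(0,1)=\gamma-1>0$, and that $\Theta(1,0)<0$ if and only if
\begin{equation} \label{eq:inequality}
\gamma p\left(\Bigl(\frac{p+1}{2p}\Bigr)^n-\Bigl(\frac{p-1}{2p}\Bigr)^n\right)<1 .
\end{equation}
For $p=2$, the left side is less than $4(3/4)^5<1$.
For $p=3$, it is less than $12(2/3)^8<1$.
For $p=5,7,11$ and $n\ge24$, it is less than $495(3/5)^{24}<1$.
For $p\ge13$ and $n\ge p-1$, it is less than $3p(p-1)(p-2)/2^p<1$.
The only case left is $(p,n)=(11,10)$, where
\[
495\,(6^{10}-5^{10})=25096772745<25937424601=11^{10}.
\]
This proves (T3).
\end{proof}

\subsection{Dimension three}

For $n=3$ we take $p=2$ and twist two square roots $v_1,v_2$ at once, following
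the shape of the Ein--Lazarsfeld threefold.
Again there are two sets of data.

\begin{enumerate}[label=(\Alph*$'$)]
\item Let $q=2^{k+2}$, $G_2=\Gamma_q$ and
$W_0=N_{q,1}/\langle g^{q/2},h^{q/2}\rangle$.
Put $c_1=y^2$, $c_2=x_1^2$, $\theta_1=x_1^{q/2}$ and $\theta_2=y^{q/2}$.
The group acts on $v_1,v_2$ as it does on $y,x_1$.
\item Let $G_2=\Gamma_2\times(\ZZ/2\ZZ)^2$ and $W_0=N_{2,1}$.
Put $c_1=c_2=1$, $\theta_1=x_1$ and $\theta_2=2x_1$.
The factor $\Gamma_2$ fixes $v_1,v_2$, while $(\ZZ/2\ZZ)^2$ changes their signs
independently and acts trivially on $W_0$.
\end{enumerate}

Let $W=W_0\times\PP^1$, with invariant coordinate $t_1$ on the line, and let
$t_2$ be another invariant variable.
Define $Y\to W$ by the equations $v_i^2=c_i\Phi_i$ for $i=1,2$, where
\[
\Phi_1=t_1^2-\theta_1^2,\qquad \Phi_2=\prod_{a=1}^3(t_2^2-a\theta_2^2).
\]
The general fiber $F$ consists of two curves of genus $2$, so
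$\chi(\OO_F)=-2$.

Let $\Delta$ be a descended effective divisor bounding the poles of $\theta_1$
and $\theta_2$.
Let $E$ have coordinates $s_1,s_1'$ of weight $(1,0)$ and $s_2,s_2'$ of weight
$(0,1)$, with $s_i$ valued in $\OO$ and $s_i'$ in $\OO(-\Delta)$.
Put
\[
f_1=\prod_{\pm,\pm}\bigl(s_1+(\pm\theta_1\pm\theta_2)s_1'\bigr),\qquad
f_2=s_2^2-\theta_1^2s_2'^2 .
\]
Let $V$ be an equivariant resolution of the cover of $E\times\PP^1$ given by
\[
v_1^2=c_1\Xi_1,\quad v_2^2=c_2\Xi_2,\qquad
\text{where }\Xi_1=\Phi_1f_1f_2,\quad\Xi_2=\Phi_2f_1 .
\]

\begin{proposition} \label{prop:three}
The variety $V$ is a twisting family in dimension $3$, with $\sigma=-1$.
In case \textup{(A$'$)}, we have $\ord_2\chi(\OO_Y)=k$ and
$\Am(V,G_2)\cong\ZZ/q\ZZ$.
In case \textup{(B$'$)}, we have $\chi(\OO_Y)=-1$ and
$\Am(V,G_2)\supseteq(\ZZ/2\ZZ)^3$.
\end{proposition}

\begin{proof}
The action is faithful.
Each factor of $\Xi_i$ is a norm from the extension generated by $\theta_i$, so
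$(\theta_i^2,\Xi_i)_2=0$.
In case (B$'$), this and \eqref{eq:symbol} give three independent Amitsur
classes.
In case (A$'$), since $q$ divides $(q/2)^2$, we have
\[
(v_2^q,v_1^q)_q=(x_1^q,y^q)_q+(\theta_1^2,\Xi_1)_2+(\Xi_2,\theta_2^2)_2=0 .
\]

In the coordinates $t_i/\theta_i$, the square roots of $\Phi_1$ and $\Phi_2$
define fixed curves $C_1$ and $C_2$, of genus $0$ and $2$.
In case (B$'$), the variety $Y$ is birational to $W_0\times C_1\times C_2$, so
$\chi(\OO_Y)=-1$.
In case (A$'$), it is birational to
$(N_{q,1}\times C_1\times C_2)/(\ZZ/2\ZZ)^2$.
The anti-invariant Euler characteristics of $C_1$ and $C_2$ are $0$ and $-2$.
Writing $W_1=N_{q,1}/\langle g^{q/2}\rangle$ and $d=q/2$, we get
\[
\chi(\OO_Y)=3\chi(\OO_{W_0})-2\chi(\OO_{W_1})
=\frac{3d(3-d)}{2}-2d(2-d).
\]
As $d=2^{k+1}$, this has $\ord_2=k$.

As in Proposition~\ref{prop:large}, restricting to the section $s_i=1$,
$s_i'=0$ gives (T1), now with $\epsilon=0$.
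Over a general point of $W$, the variety $V$ is birational to the quotient of
\[
\{y_1^2=f_1\}\times\{y_2^2=f_2\}\times C_2
\]
by the diagonal involution.
We resolve the factors and apply the K\"unneth formula.
Each invariant part has class $1$.
The first factor has a simple elliptic singularity, whose first higher direct
image has length one, is anti-invariant and lies in degree zero.
Its anti-invariant part therefore has class $z^2-(1-z)^2=2z-1$.
The anti-invariant parts of the other two factors have classes $z'$ and $-2$.
Thus
\[
R=1+(2z-1)z'-2(2z-1)-2z'=3-4z-3z'+2zz'.
\]
We have $R(1,z')=-1-z'$, which is (T2).
Finally, the form
\[
\Theta(x,x')=2(x+x')^2-4x^2-3x'^2
\]
has $\Theta(1,1)=1$ and $\Theta(0,1)=-1$, which is (T3).
\end{proof}

\section{Extremal varieties}
\label{sec:extremal}

\begin{theorem} \label{thm:attained}
Let $n\ge3$ with $n\ne4,6$, let $\chi_0\ne0$, and put $m=|\chi_0|\nu_n$.
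For $G=(\ZZ/m\ZZ)^2$, there is a faithful $G$-variety $X$ of dimension $n$ with
\[
\chi(\OO_X)=\chi_0,\qquad \Am(X,G)=H^2(G,\CC^\times)\cong\ZZ/m\ZZ .
\]
\end{theorem}

\begin{proof}
For a prime $\ell$, let $r_\ell$ be the largest power of $\ell$ that is at most
$n+1$.
The $\ell$-part of $m$ is $q_\ell=\ell^{\ord_\ell\chi_0}r_\ell$.
If $n+1$ is a prime power, let $p$ be its prime divisor; otherwise let $p=2$.
For $n=3$, use the data (A$'$) with $q=q_2$.
For $n\ge5$, use the data (A) with $q=q_p$ and $r=r_p$.
By Lemma~\ref{lem:Y} and Propositions~\ref{prop:large} and~\ref{prop:three},
we obtain a twisting family in dimension $n$, with Amitsur group $\ZZ/q_p\ZZ$
and $\ord_p\chi(\OO_Y)=\ord_p\chi_0$.

Let $\Pi$ be the set of primes $\ell\ne p$ dividing $m$, and put
$G_\ell=\Gamma_{q_\ell}$.
If $\ell\le n+1$, take $W_\ell=N_{q_\ell,r_\ell-1}$.
Its dimension is at most $n-1$, because $r_\ell\ne n+1$.
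If $\ell>n+1$, take the curve $W_\ell=N_{q_\ell,1}$; here $\ell\ge5$.
In both cases $\ord_\ell\chi(\OO_{W_\ell})=\ord_\ell\chi_0$, by
\eqref{eq:chi_norm} and Lemma~\ref{lem:congruence}.

A prime $\ell\ne p$ divides $\sigma$ or $\chi(\OO_F)$ only when $p\ge5$ and
$\ell$ divides $(p-3)/2$.
All other primes of $\Pi$ satisfy condition (a) of
Proposition~\ref{prop:prescribe}.
Suppose then that $p\ge5$ and $\ell\mid(p-3)/2$, so that $\ell\in\Pi$.
If $p-1$ were a power of $\ell$, we would have $\ell=2$ and
$p\equiv3\pmod4$, forcing $p=3$.
Since $p-1$ divides $n$, it follows that $r_\ell\ne n$.
Thus $\dim W_\ell\le n-2$, and condition (b) holds by Lemma~\ref{lem:Y}.
Proposition~\ref{prop:prescribe} now gives $X$.
\end{proof}

\begin{remark}
For $n=4$ and $n=6$, the proof would need \eqref{eq:inequality} with $p=5$ and
$p=7$ respectively, and the inequality is false in both cases.
This is the only reason that these dimensions are excluded.
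\end{remark}

\begin{theorem} \label{thm:classification}
Let $n\ge3$ be odd, let $\chi_0\ne0$, and let $A$ be a finite abelian group of
order prime to $\chi_0$.
The following are equivalent.
\begin{enumerate}
\item $d_p(A)\le n$ for every prime $p$.
\item $A$ embeds in $\Am(X,G)$ for some finite group $G$ and some faithful
$G$-variety $X$ of dimension $n$ with $\chi(\OO_X)=\chi_0$.
\item $A\cong\Am(X,G)$ for some finite group $G$ and some $G$-variety $X$ of
dimension $n$ with $\chi(\OO_X)=\chi_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:primary} shows that (c) implies (a).

We prove that (a) implies (b) without using the coprimality hypothesis.
We may therefore add copies of $\ZZ/2\ZZ$ to $A$ until $d_2(A)=n$.
For an odd prime $\ell$ dividing $|A|$, let $W_\ell$ be the product of the
varieties $N_{q,q-1}$ over the cyclic factors $\ZZ/q\ZZ$ of the $\ell$-primary
part of $A$.
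Then $\chi(\OO_{W_\ell})=1$, and the Amitsur group of $W_\ell$ contains this
primary part.
Its dimension $d_\ell(A)$ is even, and hence at most $n-1$.

Take $p=2$.
If the $2$-primary part has a cyclic factor of order $q\ge4$, use the data (A)
for $n\ge5$ and (A$'$) for $n=3$, with this $q$ and $k=0$.
Otherwise it is $(\ZZ/2\ZZ)^n$, and we use (B) for $n\ge5$ and (B$'$) for
$n=3$.
Multiply by $N_{q',q'-1}$ for each cyclic factor $\ZZ/q'\ZZ$ of the $2$-primary
part that is not yet accounted for.
The result is a twisting family with $\dim W=n-1$ and $\chi(\OO_Y)$ odd, whose
Amitsur group contains the $2$-primary part of $A$.
Since $\sigma=\pm1$ and $\chi(\OO_F)$ is $-1$ or $-2$,
Proposition~\ref{prop:prescribe} applies and gives (b).

Finally, assume (b).
A subgroup of a finite abelian group is isomorphic to a quotient of it, so
$A\cong\Am(X,G)/B$ for some subgroup $B$.
A Schur cover of $G$ is a central extension whose kernel is dual, by
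transgression, to $H^2(G,\CC^\times)$.
Let $G'$ be its quotient by the annihilator of $B$.
The kernel of inflation from $H^2(G,\CC^\times)$ to $H^2(G',\CC^\times)$ is
exactly $B$.
Letting $G'$ act on $X$ through $G$, we obtain
$\Am(X,G')\cong\Am(X,G)/B\cong A$, which is (c).
\end{proof}

\begin{thebibliography}{BCDP23}

\bibitem[BCDP23]{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, and Yu.~Prokhorov.
\newblock Finite quasisimple groups acting on rationally connected threefolds.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 174(3):531--568, 2023.

\bibitem[Dol99]{Dol}
I.~V. Dolgachev.
\newblock Invariant stable bundles over modular curves $X(p)$.
\newblock In {\em Recent Progress in Algebra}, volume 224 of {\em Contemp. Math.}, pages 65--99. Amer. Math. Soc., 1999.

\bibitem[DS25]{DS}
A.~Duncan and S.~Sharma.
\newblock The numerical Amitsur group.
\newblock arXiv:2505.23957, 2025.

\bibitem[EL97]{EL}
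L.~Ein and R.~Lazarsfeld.
\newblock Singularities of theta divisors and the birational geometry of irregular varieties.
\newblock {\em J. Amer. Math. Soc.}, 10(1):243--258, 1997.

\bibitem[EV92]{EV}
H.~Esnault and E.~Viehweg.
\newblock {\em Lectures on Vanishing Theorems}, volume~20 of {\em DMV Seminar}.
\newblock Birkh\"auser, 1992.

\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely.
\newblock {\em Central Simple Algebras and Galois Cohomology}.
\newblock Cambridge University Press, 2006.

\bibitem[HT23]{HT}
B.~Hassett and Yu.~Tschinkel.
\newblock Torsors and stable equivariant birational geometry.
\newblock {\em Nagoya Math. J.}, 250:275--297, 2023.

\bibitem[KM08]{KM}
N.~Karpenko and A.~Merkurjev.
\newblock Essential dimension of finite $p$-groups.
\newblock {\em Invent. Math.}, 172(3):491--508, 2008.

\bibitem[Ols69]{Ols}
J.~E. Olson.
\newblock A combinatorial problem on finite abelian groups, I.
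\newblock {\em J. Number Theory}, 1:8--10, 1969.

\bibitem[Sch15]{Sch}
S.~Schreieder.
\newblock On the construction problem for Hodge numbers.
\newblock {\em Geom. Topol.}, 19(1):295--342, 2015.

\bibitem[Sha26a]{Sha1}
S.~Sharma.
\newblock Amitsur groups of primitive Fano threefolds.
\newblock arXiv:2606.24838, 2026.

\bibitem[Sha26b]{Sha2}
S.~Sharma.
\newblock Amitsur groups of imprimitive Fano threefolds.
\newblock arXiv:2610.38963, 2026.

\bibitem[STZ26]{STZ}
F.~Scavia, Yu.~Tschinkel, and Zh.~Zhang.
\newblock Birational invariance of higher Amitsur groups.
\newblock arXiv:2605.02763, 2026.

\bibitem[Zai10]{Zai}
K.~Zainoulline.
\newblock Degree formula for connective $K$-theory.
\newblock {\em Invent. Math.}, 179(3):507--522, 2010.

\end{thebibliography}

\end{document}
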